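# A short proof that Schur functions in noncommuting variables refine the Rosas–Sagan functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliniaeifard, Li and van Willigenburg defined skew Schur functions in noncommuting variables by a determinant. Their main result is that these functions, summed over all permutations of the positions, give the Rosas–Sagan skew Schur function, which is defined by tableaux. We prove this from the definitions in about a page, using one multinomial coefficient and one row operation. We use no lattice paths or involution, and we quote no theorem on symmetric functions, not even the Jacobi–Trudi identity. We also give a short self-contained proof of their basis theorem.

## 1. The theorem

We work over $\mathbb Q$ with formal series in noncommuting letters $\mathbf x_1,\mathbf x_2,\dots$. The symmetric group $\mathfrak S_n$ acts on words of length $n$ by
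$$\delta\circ(w_1\cdots w_n)=w_{\delta^{-1}(1)}\cdots w_{\delta^{-1}(n)},$$
and hence on homogeneous series of degree $n$.

For a word $w$ of length $n$, let $\ker w$ be the set partition of $[n]=\{1,\dots,n\}$ that groups together the positions carrying the same letter. Write $\pi\wedge\sigma$ for the coarsest common refinement of two set partitions, and put $\pi!=\prod_{B\in\pi}|B|!$. The complete homogeneous functions of Rosas and Sagan [7] are
$$\mathbf h_\pi=\sum_{|w|=n}(\pi\wedge\ker w)!\;w .\tag{1}$$
Let $H_k=\mathbf h_{[k]}/k!$, where $[k]$ is regarded as a set partition with one block. If $c_a(w)$ denotes the number of occurrences of $\mathbf x_a$ in $w$, then (1) reads
$$H_k=\sum_{|w|=k}\frac{c_1(w)!\,c_2(w)!\cdots}{k!}\;w .\tag{2}$$
We set $H_0=1$, and $H_k=0$ for $k<0$.

Let $\lambda/\mu$ be a skew diagram with $n$ boxes. Let $\ell$ be the number of parts of $\lambda$, and pad $\mu$ with zeros to length $\ell$. Following [1], define
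$$s_{[\lambda/\mu]}=\mathbf{det}\big(H_{\lambda_i-\mu_j-i+j}\big)_{i,j=1}^{\ell},\qquad s_{(\delta,\lambda/\mu)}=\delta\circ s_{[\lambda/\mu]} .$$
Here $\mathbf{det}$ is the Leibniz expansion, with the factors of each term multiplied from the top row to the bottom row.

A semistandard tableau of shape $\lambda/\mu$ is a filling by positive integers that increases weakly along rows and strictly down columns. Number the boxes $1,\dots,n$, and let $T(b)$ be the entry of $T$ in box $b$. The Rosas–Sagan skew Schur function is
$$S_{\lambda/\mu}=\sum_{\delta\in\mathfrak S_n}\ \sum_{T\in\mathrm{SSYT}(\lambda/\mu)}\mathbf x_{T(\delta(1))}\cdots\mathbf x_{T(\delta(n))}.$$

Finally, suppose $\mu=\emptyset$, and let $t$ be a bijective filling of $\lambda$ by $1,\dots,n$. Reading its rows from left to right, top row first, gives a permutation $\delta_t$. Put $s_t=s_{(\delta_t,\lambda)}$. Let $[t]$ be the class of fillings obtained from $t$ by permuting entries within rows, and put $s_{[t]}=\sum_{u\in[t]}s_u$.

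The main result of [1] is the following. (Numbering refers to the arXiv version.)

**Theorem A** ([1, Theorem 5.10]). *For every skew diagram $\lambda/\mu$ with $n$ boxes,*
$$\sum_{\delta\in\mathfrak S_n}s_{(\delta,\lambda/\mu)}=S_{\lambda/\mu}.\tag{3}$$
*In particular, for $\mu=\emptyset$,*
$$\sum_{\delta\in\mathfrak S_n}s_{(\delta,\lambda)}=\sum_t s_t=\sum_{[t]}s_{[t]}=S_\lambda ,$$
*where $t$ runs over the bijective fillings of $\lambda$ and $[t]$ over their distinct classes.*

## 2. Earlier proofs, and what is new

**The published proof.** The proof in [1] adapts the Lindström–Gessel–Viennot involution to labelled lattice paths, so that the order of the letters can be followed through each swap. The authors remark that the result can also be proved algebraically, but do not give such a proof.

We know of no second published proof. Later work studies equalities among these functions [4] and extends their construction [2]. Cho and Jin [3] prove a similar refinement of $S_\lambda$ for a different basis, which is defined from Kostka numbers rather than by a determinant.

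**The proof by quotation.** An algebraic proof can be assembled from the literature. Rosas and Sagan construct a lifting map $\tilde\rho$. They use the fact that a symmetric function invariant under permutations of positions is the lift of its commutative image, and they show that $S_\lambda=\tilde\rho(n!\,s_\lambda)$ [7, §4 and Theorem 6.2]. Combining this with [1, Lemmas 4.4 and 5.3] and the classical skew Jacobi–Trudi identity gives Theorem A.

That argument leaves all the cancellation inside the quoted identity. To be complete it needs a proof of the identity, for example by one of these methods:

- lattice paths and an involution [8, §7.16];
- the Cauchy identity and the Hall inner product [5, §I.5];
- Tamvakis's method [9], which proves a branching rule by an involution and reaches skew shapes by straightening and comparing coefficients in two alphabets.

**This paper.** Our contribution is a complete proof of Theorem A that needs none of this machinery. It replaces the parts of the published proof as follows.

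| Task | In [1] | Here |
|---|---|---|
| Expand the entries | Product rule for $\mathbf h_\pi$; Lemmas 2.14, 5.7, 5.8 | One multinomial coefficient |
| Control the order of the letters | Labelled steps and a label-exchange permutation; Lemma 5.9 | Summing over $\mathfrak S_n$ forgets the order |
| Cancel the negative terms | An involution on tuples of paths | Subtract from each row a multiple of the next |
| Identify the remaining terms | The path–tableau correspondence, quoted from [8] | They are already indexed by chains of horizontal strips |

Compared with the proof by quotation, ours dispenses with the lifting map, the monomial expansion of $S_{\lambda/\mu}$ and the symmetry of the tableau sum. It treats straight and skew shapes together. Beyond the Leibniz formula, it uses only that a determinant is linear in each row and unchanged by row subtraction.

The two underlying ideas are old. The first step is a word-level form of the Rosas–Sagan lifting principle. The second applies to the skew determinant the subtraction classically used to derive the branching rule from the bialternant formula (see Weyl [10] and Proctor [6]). We claim neither idea, nor the classical identity (5) below, as new.

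## 3. Proof of Theorem A

### Step 1. Forget the order of the letters

Let $\rho$ be the ring homomorphism that replaces each $\mathbf x_a$ by a commuting variable $x_a$. Let $h_k$ be the sum of all commutative monomials of degree $k$, so that $h_0=1$ and $h_k=0$ for $k<0$.

Exactly $k!/(c_1!\,c_2!\cdots)$ words of length $k$ have letter multiplicities $c_1,c_2,\dots$. So (2) gives $\rho(H_k)=h_k$, and hence
$$\rho(s_{[\lambda/\mu]})=\det\big(h_{\lambda_i-\mu_j-i+j}\big).\tag{4}$$

For $F$ homogeneous of degree $n$, put $R(F)=\sum_{\delta\in\mathfrak S_n}\delta\circ F$. The two sides of (3) are
$$R\big(s_{[\lambda/\mu]}\big)\qquad\text{and}\qquad R\Big(\sum_T\mathbf x_{T(1)}\cdots\mathbf x_{T(n)}\Big).$$
The map $R$ takes the same value on all rearrangements of a word. Thus $R(F)$ depends only on the sum of the coefficients of $F$ over each (finite) class of rearrangements. In other words, it depends only on $\rho(F)$. It therefore suffices to prove
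$$\det\big(h_{\lambda_i-\mu_j-i+j}\big)=\sum_{T\in\mathrm{SSYT}(\lambda/\mu)}x_{T(1)}\cdots x_{T(n)}.\tag{5}$$
Each monomial involves finitely many variables, so it is enough to prove (5) in the variables $x_1,\dots,x_N$, for every $N$.

### Step 2. Subtract adjacent rows

Fix $\ell$ and $\mu$, and write $h^{(N)}_k=h_k(x_1,\dots,x_N)$. For any partition $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell\ge0)$, whether or not it contains $\mu$, put
$$D_N(\lambda)=\det\big(h^{(N)}_{\lambda_i-\mu_j-i+j}\big)_{i,j=1}^{\ell}.$$

For $N\ge1$, $d\ge0$ and every integer $k$,
$$h^{(N)}_k-x_N^{\,d+1}\,h^{(N)}_{k-d-1}=\sum_{e=0}^{d}x_N^{\,e}\,h^{(N-1)}_{k-e}.\tag{6}$$
Indeed, each side is the sum of the monomials of degree $k$ in $x_1,\dots,x_N$ in which $x_N$ has exponent at most $d$.

Put $\lambda_{\ell+1}=0$ and $d_i=\lambda_i-\lambda_{i+1}$. If an entry in row $i<\ell$ is $h^{(N)}_k$, then the entry below it is $h^{(N)}_{k-d_i-1}$. For $i=1,\dots,\ell-1$, in this order, subtract $x_N^{\,d_i+1}$ times row $i+1$ from row $i$. By (6), the $(i,j)$ entry becomes
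$$\sum_{\nu_i=\lambda_{i+1}}^{\lambda_i}x_N^{\,\lambda_i-\nu_i}\;h^{(N-1)}_{\nu_i-\mu_j-i+j}.$$
The last row already has this form: there the subtracted term in (6) has index $j-\mu_j-\ell-1<0$, and so vanishes.

Write $\nu\prec\lambda$ when $\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\dots\ge\lambda_\ell\ge\nu_\ell\ge0$. Linearity in each row now gives
$$D_N(\lambda)=\sum_{\nu\prec\lambda}x_N^{\,|\lambda|-|\nu|}\,D_{N-1}(\nu).\tag{7}$$

### Step 3. Iterate

With no variables, $h^{(0)}_k$ is $1$ for $k=0$ and is $0$ otherwise. So a permutation $\varepsilon$ contributes to $D_0(\nu)$ exactly when $\nu_i-i=\mu_{\varepsilon(i)}-\varepsilon(i)$ for all $i$. The sequences $(\nu_i-i)$ and $(\mu_j-j)$ are strictly decreasing, so this forces $\varepsilon=\mathrm{id}$ and $\nu=\mu$. Hence $D_0(\mu)=1$, and $D_0(\nu)=0$ for $\nu\ne\mu$.

Applying (7) $N$ times, we obtain
$$D_N(\lambda)=\sum_{\mu=\nu^0\prec\nu^1\prec\dots\prec\nu^N=\lambda}\ \prod_{a=1}^N x_a^{\,|\nu^a|-|\nu^{a-1}|}.$$
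The condition $\nu^{a-1}\prec\nu^a$ says that $\nu^{a-1}\subseteq\nu^a$ and that $\nu^a/\nu^{a-1}$ has no two boxes in one column. Writing $a$ in the boxes of $\nu^a/\nu^{a-1}$ therefore identifies these chains with the semistandard tableaux of shape $\lambda/\mu$ with entries at most $N$. (To recover $\nu^a$, add to $\mu$ the boxes with entries at most $a$.) The product attached to a chain is the monomial of its tableau. This proves (5), and hence (3).

For $\mu=\emptyset$, the map $t\mapsto\delta_t$ is a bijection onto $\mathfrak S_n$, and the classes $[t]$ partition the fillings. So the remaining sums in Theorem A are the same sum, reindexed and regrouped. ∎

## 4. An example and a remark

**Example.** Take $\lambda=(2,1)$ and $\mu=\emptyset$. Write $y=x_N$, $h_k=h_k^{(N)}$ and $g_k=h_k^{(N-1)}$. Subtracting $y^2$ times the second row from the first gives
$$\begin{vmatrix}h_2&h_3\\1&h_1\end{vmatrix}=\begin{vmatrix}g_2+yg_1&g_3+yg_2\\1&g_1+y\end{vmatrix}.$$
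By linearity, this equals
$$D_{N-1}(2,1)+y\,D_{N-1}(1,1)+y\,D_{N-1}(2,0)+y^2D_{N-1}(1,0).$$
The four terms correspond to the four possible sets of boxes containing $N$.

**Remark.** Let $s_{\lambda/\mu}$ be the classical skew Schur function, the common value in (5). Since $\rho(R(F))=n!\,\rho(F)$, the proof shows that, for every homogeneous series $F$ of degree $n$,
$$\sum_{\delta\in\mathfrak S_n}\delta\circ F=S_{\lambda/\mu}\quad\Longleftrightarrow\quad\rho(F)=s_{\lambda/\mu}.$$
So (3) remains true if each entry $H_k$ is replaced by any homogeneous series with commutative image $h_k$, and if the factors in each term of the determinant are multiplied in any order.

Applying $\rho$ to (3) also gives back (5). Any proof of Theorem A therefore yields the skew Jacobi–Trudi identity, and ours adds only Step 1 to a direct proof of that identity.

## 5. The basis theorem

The other principal result of [1] answers a question of Rosas and Sagan. We prove it from the definitions as well. Nothing in this section is needed for Theorem A.

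The space $\mathrm{NCSym}^n$ has as a basis the series $\mathbf m_\pi=\sum_{\ker w=\pi}w$, indexed by the set partitions $\pi$ of $[n]$. Their direct sum over $n\ge0$ is $\mathrm{NCSym}$.

List the blocks of $\pi$ by weakly decreasing size, breaking ties by increasing least element, and write each block in increasing order. The block sizes form a partition $\lambda(\pi)$, and the concatenated list is a permutation $\delta_\pi$. Put $s_\pi=\delta_\pi\circ s_{[\lambda(\pi)]}$.

**Theorem B** ([1, Theorem 4.5]). *The $s_\pi$ form a basis of $\mathrm{NCSym}$, and $\rho(s_\pi)=s_{\lambda(\pi)}$.*

The triangularity argument below is that of [1]. There it rests on the fact that the $\mathbf h_\pi$ form a basis, which is proved in [7, §3] by two Möbius inversions on the partition lattice. We replace those inversions by a Gram matrix.

*Proof.* Permuting positions does not change the commutative image, so (4) gives $\rho(s_\pi)=s_{\lambda(\pi)}$.

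*The $\mathbf h_\pi$ form a basis.* Let $G_\pi\le\mathfrak S_n$ consist of the permutations that map each block of $\pi$ to itself. By (1), the coefficient of $\mathbf m_\sigma$ in $\mathbf h_\pi$ is
$$(\pi\wedge\sigma)!=|G_\pi\cap G_\sigma|.$$
So the transition matrix is the Gram matrix of the indicator functions $1_{G_\pi}$, for the standard inner product on $\mathbb Q^{\mathfrak S_n}$. It is invertible provided these functions are linearly independent.

Suppose $\sum_\pi a_\pi1_{G_\pi}=0$ is a nontrivial relation. Choose $\tau$ with $a_\tau\neq0$ and with as few blocks as possible. A permutation whose cycles are the blocks of $\tau$ lies in $G_\pi$ exactly when $\tau$ refines $\pi$. Evaluating the relation at such a permutation gives $a_\tau=0$, a contradiction.

*Triangularity.* Let $\alpha_1,\dots,\alpha_\ell\ge0$ have sum $n$, and let $\delta\in\mathfrak S_n$. Cut the list $\delta(1),\dots,\delta(n)$ into consecutive pieces of lengths $\alpha_1,\dots,\alpha_\ell$. The nonempty pieces form a set partition $\sigma$, and
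$$\delta\circ(H_{\alpha_1}\cdots H_{\alpha_\ell})=\mathbf h_\sigma/\sigma!.\tag{8}$$
Indeed, the coefficient of $w$ on the left is the coefficient of $w_{\delta(1)}\cdots w_{\delta(n)}$ in $H_{\alpha_1}\cdots H_{\alpha_\ell}$. By (2), this is
$$\prod_{B\in\sigma}\Big(\frac1{|B|!}\prod_{C\in\ker w}|B\cap C|!\Big)=\frac{(\sigma\wedge\ker w)!}{\sigma!}.$$

Now let $\lambda=\lambda(\pi)$ and expand the determinant defining $s_\pi$. For $\varepsilon\in\mathfrak S_\ell$, put $\alpha_i=\lambda_i-i+\varepsilon(i)$. The term of $\varepsilon$ is zero if some $\alpha_i<0$. Otherwise it is $\operatorname{sgn}(\varepsilon)$ times (8), with $\delta=\delta_\pi$.

The identity contributes $\mathbf h_\pi/\pi!$. For any other $\varepsilon$, the first index $i$ that it moves satisfies $\varepsilon(i)>i$. Then $\alpha$ is lexicographically greater than $\lambda$, and so is its decreasing rearrangement. Therefore
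$$s_\pi\in\frac{\mathbf h_\pi}{\pi!}+\operatorname{span}\{\mathbf h_\sigma:\lambda(\sigma)>_{\mathrm{lex}}\lambda(\pi)\}.$$
In each degree, the transition matrix from the $s_\pi$ to the $\mathbf h_\pi$ is thus triangular with nonzero diagonal. Hence the $s_\pi$ form a basis. ∎
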